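\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{col}{COROLLARY}
\newtheorem{rmk}{REMARK}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\title{On Toeplitz, Hankel and confluent hypergeometric determinants with arbitrary singularities of Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrule\vskip .3cm
\noindent{\bf Abstract }
The Fisher-Hartwig formula writes a large Toeplitz determinant as a product of one factor for each singularity and an explicit factor for each pair of singularities. We prove that, for positive symbols, this structure does not depend on the type of the singularities. It holds, including the constant term, for all measures of the Szeg\H{o} class with disjoint singular sets. These sets may have positive length and may carry essential zeros, atoms and singular continuous mass. We also show that the Szeg\H{o} condition is necessary. The orthogonal polynomials factorize as well, uniformly on the whole circle, and so do Hankel determinants on an interval. Finally, we obtain the corresponding formula for the Fredholm determinant of the confluent hypergeometric kernel, with the usual step function replaced by a measurable thinning profile with integrable logarithm.
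\vskip .5cm

\tableofcontents

\section{Introduction}

Near a Fisher-Hartwig (FH) singularity in the bulk, the eigenvalues of a large unitary invariant random matrix form a determinantal process with the confluent hypergeometric kernel \cite{BO,DKV}
\begin{equation}\label{kernel}
K^{(\alpha,\beta)}(x,y)=\frac{1}{2\pi i}\frac{|\Gamma(1+\alpha+\beta)|^2}{\Gamma(1+2\alpha)^2}\,
\frac{\mathbb A(x)\overline{\mathbb A(y)}-\mathbb A(y)\overline{\mathbb A(x)}}{x-y}.
\end{equation}
Here $\alpha>-\frac12$, $\beta\in i\R$, $\phi$ is Kummer's function, and
$$\mathbb A(x)=\chi_\beta(x)^{1/2}|2x|^\alpha e^{-ix}\phi(1+\alpha+\beta,1+2\alpha,2ix),\qquad \chi_\beta(x)=e^{-\pi i\beta\operatorname{sgn}x}.$$
The sine kernel is the case $\alpha=\beta=0$. Let $\mathcal V$ be the class of real integrable functions on $\R$ which have compact support and are bounded above. For $v\in\mathcal V$, the generating function of the process $\{X_j\}$ is
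\begin{equation}\label{defF}
F_t(v;\alpha,\beta)=\mathbb E\Big(e^{\sum_j v(X_j/t)}\Big)=\det\big(I-\sigma K^{(\alpha,\beta)}\big)>0,\qquad \sigma(x)=1-e^{v(x/t)}.
\end{equation}
For $v\le0$, this is the probability that no point survives when a point at $x$ is kept with probability $\sigma(x)$.

Xu, Zhao and Zhao \cite{XZZ} found the large-$t$ asymptotics of \eqref{defF}, with the constant term, when $v$ is a step function. Their work extends results of Charlier \cite{Ch} and of Dai and Zhai \cite{DZ}. Smooth $v$ were treated by Gorbunov \cite{Go}, and genuine gaps in \cite{DKV,XZhZ}. The formula of \cite{XZZ} contains one term for each discontinuity, and one term, independent of $t$, for each pair of discontinuities.

The same structure is known from Toeplitz determinants. For a finite positive measure $\mu$ on the unit circle $\T$, put
$$D_n(\mu)=\det\Big(\int z^{j-k}\,d\mu(z)\Big)_{j,k=0}^{n-1}.$$
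Fisher and Hartwig \cite{FH} conjectured the asymptotics of $D_n$ for densities with finitely many root and jump singularities. The conjecture was proved, in increasing generality and also for complex symbols, by Widom \cite{Wi}, Basor \cite{Ba1}, B\"ottcher and Silbermann \cite{BS}, Ehrhardt \cite{Eh}, and Deift, Its and Krasovsky \cite{DIK}. It has recently been extended to circular beta ensembles \cite{CMNN}.

The statement that distant singularities interact only through an explicit constant is called a localization, or separation, theorem. Basor \cite{Ba2} proved such a theorem for bounded symbols under invertibility assumptions on the Toeplitz operators; see \cite{BEV} for matrix symbols. For positive symbols, these assumptions exclude zeros and poles. The separation theorems of \cite{BS,Eh} admit zeros and poles of FH type, and the Riemann-Hilbert method needs a local model for each singularity. Bradinoff and Duits \cite{BD} obtain bounds for symbols beyond the FH class. Very general measures can be handled when the other factor is smooth on the whole circle; see Simon \cite[Section 1.6]{Si} and Duits and Kozhan \cite{DK}.

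In the present paper we determine exactly how far the localization theorem extends for positive symbols. It holds in the entire Szeg\H{o} class, and it fails outside this class. No model problem, no invertibility and no rate of convergence is assumed.

\subsection{Main results}

Let $m$ be the normalized arc length on $\T$. All measures are finite, and they are positive unless stated otherwise. We write $\mu=w\,m+\mu_{\rm sing}$ and identify a density $w$ with the measure $w\,m$. We call $\mu$ a \emph{Szeg\H{o} measure} if $\ln w\in L^1(m)$.

The \emph{singular set} $S(\mu)$ is the complement of the largest open set on which $\mu$ is given by a positive $C^2$ density. Suppose that $S(\mu_1),\dots,S(\mu_p)$ are pairwise disjoint. Near any point at most one of these measures is singular, so the product $\mu_1\cdots\mu_p$ is a well defined finite measure. It equals $(\prod_{k\ne j}w_k)\mu_j$ outside $\bigcup_{k\neq j}S(\mu_k)$.

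For $V,W\in L^1(m)$ with Fourier coefficients $V_k,W_k$, we set
\begin{equation}\label{pairing}
\pair VW=\lim_{\rho\uparrow1}\sum_{k\in\mathbb Z}|k|\rho^{|k|}V_kW_{-k},\qquad \|W\|_*=\sum_{k\in\mathbb Z}|k||W_k|.
\end{equation}
If $W\in C^2$, then $\|W\|_*\le C\|W\|_{C^2}$ and $|\pair VW|\le\|V\|_1\|W\|_*$. If $V$ and $W$ have disjoint supports, summation of the series gives
\begin{equation}\label{disjoint}
\pair VW=-2\iint\frac{V(z)W(\zeta)}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).
\end{equation}
By a partition of unity, the limit \eqref{pairing} exists whenever each point has a neighborhood on which $V$ or $W$ is $C^2$.

\begin{thm}\label{thm1}
Let $\mu_1,\dots,\mu_p$ be Szeg\H{o} measures with densities $w_1,\dots,w_p$ and pairwise disjoint singular sets, and let $\mu=\mu_1\cdots\mu_p$. Then, as $n\to\infty$,
\begin{equation}\label{main}
\ln D_n(\mu)=\sum_{j=1}^p\ln D_n(\mu_j)+\sum_{1\le j<k\le p}\pair{\ln w_j}{\ln w_k}+o(1).
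\end{equation}
Moreover, if $\Phi_n^*$ denotes the reversed monic orthogonal polynomial of degree $n$, then
\begin{equation}\label{mainpoly}
\Phi_n^*(z;\mu)=(1+o(1))\prod_{j=1}^p\Phi_n^*(z;\mu_j),\qquad\text{uniformly for }|z|\le1.
\end{equation}
\end{thm}

\begin{rmk}
Let $a=\alpha+\beta$, and let $\omega_a(z)=|(1-z)^a|^2$ be the pure FH weight. It is known \cite{BS,DKV} that
$$D_n(\omega_a)\sim n^{\alpha^2-\beta^2}\frac{G(1+\alpha+\beta)G(1+\alpha-\beta)}{G(1+2\alpha)},$$
where $G$ is the Barnes function. For $w_j(z)=\omega_{a_j}(z/z_j)$ one finds $\pair{\ln w_j}{\ln w_k}=-2\operatorname{Re}\big(a_j\bar a_k\ln(1-z_k/z_j)\big)$. Thus \eqref{main} contains the FH formula for positive symbols.
\end{rmk}

Our second result says that the Szeg\H{o} condition cannot be weakened. Without it, localization already fails when the other factor is a positive trigonometric polynomial of degree one.

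\begin{thm}\label{thm2}
Let $S(\mu)\ne\T$, and suppose that $\mu$ is not a Szeg\H{o} measure. Then there is $z_0$ with $|z_0|<1$ such that, for $g(z)=|z-z_0|^2$,
$$\lim_{n\to\infty}\frac{D_n(g\mu)}{D_n(g)D_n(\mu)}=0.$$
\end{thm}

We now return to \eqref{defF}. For $v\in\mathcal V$, let $S(v)$ be the complement of the largest open set on which $v$ is $C^2$. We move $v$ to the circle by $V(z)=v(x)$, $z=\frac{1+ix}{1-ix}$, and put $\pair{v_1}{v_2}=\pair{V_1}{V_2}$. For disjoint supports, \eqref{disjoint} becomes
\begin{equation}\label{disjointR}
\pair{v_1}{v_2}=-\frac1{2\pi^2}\iint\frac{v_1(x)v_2(y)}{(x-y)^2}\,dx\,dy.
\end{equation}

\begin{thm}\label{thm3}
Let $\alpha>-\frac12$, $\beta\in i\R$ and $v_0,\dots,v_p\in\mathcal V$. Suppose that the sets $S(v_0)\cup\{0\},S(v_1),\dots,S(v_p)$ are pairwise disjoint. Then, as $t\to+\infty$,
\begin{equation}\label{mainF}
\begin{aligned}
\ln F_t\Big(\sum_{j=0}^pv_j;\alpha,\beta\Big)={}&\ln F_t(v_0;\alpha,\beta)+\sum_{j=1}^p\ln F_t(v_j;0,0)+\sum_{0\le j<k\le p}\pair{v_j}{v_k}\\
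&+\sum_{j=1}^p\Big(-\alpha v_j(0)+\frac{\beta}{\pi i}\,\pv\int\frac{v_j(x)}{x}\,dx\Big)+o(1).
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
These theorems compute the interaction between the singular sets. They do not evaluate the individual factors, which depend on the fine structure of each measure, and they give no rate of convergence. Complex symbols are not considered here.
\end{rmk}

\subsection{Applications}

Through $x=\operatorname{Re}z$, measures on $[-1,1]$ correspond to measures on $\T$ which are invariant under conjugation. We normalize their Hankel determinants by
$$H_n(\mu)=2^{(n-1)^2}\det\Big(\int x^{j+k}\,d\mu\Big)_{j,k=0}^{n-1},$$
so that $H_n(m)=1$. In the next result, the singular sets may contain the endpoints $\pm1$.

\begin{col}\label{colH}
If the measures in Theorem \ref{thm1} are invariant under conjugation, then
$$\ln H_n(\mu)=\sum_{j=1}^p\ln H_n(\mu_j)+\frac12\sum_{j<k}\pair{\ln w_j}{\ln w_k}+o(1).$$
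\end{col}

\begin{proof}
By \cite[Theorem 2.6]{DIK}, the monic orthogonal polynomials $\Phi_k$ on $\T$ satisfy
$$H_n(\mu)^2=\frac{(1+\Phi_{2n}(0))^2}{\Phi_{2n}(1)\Phi_{2n}(-1)}\,D_{2n}(\mu).$$
The identity involves only finitely many moments, so it extends from densities to measures. For a Szeg\H{o} measure, $\Phi_{2n}(0)\to0$. Since $\Phi_{2n}(\pm1)=\Phi^*_{2n}(\pm1)$, the claim follows from \eqref{main} and \eqref{mainpoly}.
\end{proof}

Next, let $r_0<\dots<r_L$, where one of the $r_k$ is $0$. Let $\gamma_0,\dots,\gamma_{L-1}\in[0,1)$ and $\gamma_{-1}=\gamma_L=0$, and put
$$v_0=\sum_{k=0}^{L-1}\ln(1-\gamma_k)\,\mathbf 1_{(r_k,r_{k+1})},\qquad b_k=\frac1{2\pi i}\ln\frac{1-\gamma_{k-1}}{1-\gamma_k}.$$
Then $F_t(v_0;\alpha,\beta)$ is the determinant evaluated in \cite[Theorem 2]{XZZ}. The effect of an arbitrary further thinning is as follows.

\begin{col}\label{colS}
Let $v\in\mathcal V$ vanish near $r_0,\dots,r_L$. Then, as $t\to+\infty$,
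$$\ln\frac{F_t(v_0+v;\alpha,\beta)}{F_t(v_0;\alpha,\beta)\,F_t(v;0,0)}=\frac1{\pi i}\int v(x)\Big(\frac\beta x+\sum_{k=0}^L\frac{b_k}{x-r_k}\Big)dx+o(1).$$
\end{col}

\begin{proof}
Split $v$ into finitely many pieces, such that $v_0$ is constant near the support of each piece. The pairing vanishes on constants, so \eqref{disjointR} gives
$$\pair{v_0}{v}=\frac1{2\pi^2}\int v(x)\int\frac{v_0(x)-v_0(y)}{(x-y)^2}\,dy\,dx.$$
Since $v_0(x)=-\pi i\sum_kb_k\operatorname{sgn}(x-r_k)$, the inner integral equals $-2\pi i\sum_kb_k/(x-r_k)$. Now apply Theorem \ref{thm3} with $p=1$.
\end{proof}

The paper continues as follows. Section \ref{sec2} contains the differential identities and the first-order asymptotics that we need. We allow a weight which varies with $n$, so that one argument serves both Theorems \ref{thm1} and \ref{thm3}. A smooth factor is treated in Section \ref{sec3}. Section \ref{sec4} is the core of the proof. There we switch on two singular factors with two independent parameters. A Gronwall estimate shows that each factor changes the polynomials on the singular set of the other by a bounded factor only, although the polynomials themselves may be very large there. The main theorems are proved in Section \ref{sec5}. The Appendix recalls the scaling limit which leads to \eqref{kernel}.

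\section{Orthogonal polynomials and differential identities}\label{sec2}

\subsection{Orthogonal polynomials on the circle}

The facts in this subsection can be found in \cite[Chapters 1 and 2]{Si}. Let $\mu$ have infinite support. Let $\Phi_n$ be its monic orthogonal polynomials, and put
$$e_n=\int|\Phi_n|^2d\mu,\qquad \varphi_n=\frac{\Phi_n}{\sqrt{e_n}},\qquad \Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)},\qquad B_n=\frac{\Phi_n}{\Phi_n^*}.$$
The zeros of $\Phi_n$ lie in the open unit disc, so $B_n$ is a Blaschke product. Also $\int|\varphi_n|^{-2}dm=\mu(\T)$. Szeg\H{o}'s theorem states that
\begin{equation}\label{szego}
e_n=\frac{D_{n+1}}{D_n}=\min\Big\{\int|P|^2d\mu:\ \deg P\le n,\ P(0)=1\Big\}\ \downarrow\ \exp\int\ln w\,dm.
\end{equation}
With $c_k=\Phi_k(0)=B_k(0)$, the recurrence relation reads
\begin{equation}\label{rec}
\Phi_k^*=\Phi_{k-1}^*(1+\bar c_kzB_{k-1}),\qquad B_k=\frac{zB_{k-1}+c_k}{1+\bar c_kzB_{k-1}},\qquad e_k=(1-|c_k|^2)e_{k-1}.
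\end{equation}
The Christoffel-Darboux formula is
\begin{equation}\label{CD}
K_n(z,\zeta):=\sum_{k=0}^{n-1}\varphi_k(z)\overline{\varphi_k(\zeta)}=\frac{\varphi_n^*(z)\overline{\varphi_n^*(\zeta)}-\varphi_n(z)\overline{\varphi_n(\zeta)}}{1-z\bar\zeta}.
\end{equation}

\subsection{Differential identities}

\begin{lem}\label{lemdiff}
Let $\mu$ be a $C^1$ function of a parameter $s$ in the total variation norm, with derivative $\xi$. Then
\begin{equation}\label{d1}
\partial_s\ln D_n=\int K_n(z,z)\,d\xi(z),\qquad \partial_s\ln e_n=\int|\varphi_n|^2d\xi,
\end{equation}
\begin{equation}\label{d2}
\partial_s\ln\Phi_n(z)=\int\frac{1-\overline{B_n(z)}B_n(\zeta)}{1-z\bar\zeta}\,|\varphi_n(\zeta)|^2d\xi(\zeta),\qquad z\in\T.
\end{equation}
If $\mu$ is an affine function of two parameters $s,\tau$, with derivatives $\xi,\eta$, then
\begin{equation}\label{d3}
\partial_s\partial_\tau\ln D_n=-\iint\frac{|1-\overline{B_n(z)}B_n(\zeta)|^2}{|z-\zeta|^2}\,|\varphi_n(z)|^2|\varphi_n(\zeta)|^2\,d\xi(z)\,d\eta(\zeta).
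\end{equation}
\end{lem}

\begin{proof}
Let $T(\cdot)$ be the Gram matrix in the basis $\varphi_0,\dots,\varphi_{n-1}$, the basis being frozen at the parameter values under consideration. Then $\partial_s\ln D_n=\tr T(\xi)$, and
$$\partial_s\partial_\tau\ln D_n=-\tr T(\xi)T(\eta)=-\iint|K_n(z,\zeta)|^2d\xi(z)\,d\eta(\zeta).$$
With \eqref{CD}, this gives \eqref{d3}. The polynomial $\partial_s\Phi_n$ has degree less than $n$, so it is orthogonal to $\Phi_n$. This gives the formula for $\partial_s\ln e_n$. Differentiating the orthogonality relations, we obtain
$$\partial_s\Phi_n(z)=-\int K_n(z,\zeta)\Phi_n(\zeta)\,d\xi(\zeta),$$
and \eqref{d2} follows from \eqref{CD}.
\end{proof}

\subsection{Szeg\H{o} asymptotics with a varying weight}

From now on, $n$ runs through an infinite set of positive integers. We call a sequence of positive $C^2$ functions $q_n$ on $\T$ \emph{admissible} if $\int\ln q_n\,dm=0$ and, for every fixed $\ell\ge0$,
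\begin{equation}\label{adm}
q_n\,|\Phi^*_{n-\ell}(\,\cdot\,;q_nm)|^2\to1\qquad\text{uniformly on }\T.
\end{equation}
The sequence $q_n=1$ is admissible, and it is the only one needed for Theorem \ref{thm1}. We fix an admissible sequence and write
$$D_n[\mu]=D_n(q_n\mu),\qquad \Phi_n[\mu]=\Phi_n(\,\cdot\,;q_n\mu).$$
Until the end of Section \ref{sec4}, the symbols $e_k,\varphi_k,B_k,K_n$ refer to the measure at hand multiplied by $q_n$.

For Szeg\H{o} measures, we write $\mu_n\Rightarrow\mu$ if $\mu_n\to\mu$ in total variation and $\ln w_n\to\ln w$ in $L^1(m)$. This convergence is preserved under multiplication by $e^{W_n}$, if the continuous functions $W_n$ converge uniformly. It is also preserved under fixed convex combinations. Indeed, the logarithm of the combined density converges in measure, and its modulus is at most the sum of the moduli of the individual logarithms, which is uniformly integrable.

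The next lemma is a simple case of Szeg\H{o}'s theorem for varying measures, a subject developed by L\'opez Lagomasino \cite{Lo}.

\begin{lem}\label{lemsz}
Let $\mu_n\Rightarrow\mu$. Let $\delta_n=\ln e_n-\int\ln w_n\,dm\ge0$, and let $u_n$ be the density of the probability measure $\nu_n=|\varphi_n|^2q_n\mu_n$.
\begin{itemize}
\item[\rm(1)] We have $\delta_n\to0$ and $\|\ln u_n\|_1\le2\sqrt{\delta_n}+\delta_n$.
\item[\rm(2)] Let $f_n$ be uniformly bounded Borel functions which tend to $f$ in $m$-measure. Then $f_n\nu_n\to fm$ and $f_nB_n\nu_n\to0$ weakly.
\end{itemize}
\end{lem}

\begin{proof}
Fix $j\ge0$ and a polynomial $P$ with $P(0)=1$, and let $\ell=j+\deg P$. Use $P\,\Phi^*_{n-\ell}(\,\cdot\,;q_nm)$ as a trial polynomial in \eqref{szego}. By \eqref{adm}, $\limsup e_{n-j}\le\int|P|^2d\mu$. The infimum of the right-hand side over $P$ is $\exp\int\ln w\,dm$. On the other hand, $e_{n-j}\ge\exp\int\ln w_n\,dm$. Hence
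\begin{equation}\label{elimit}
\ln e_{n-j}\to\int\ln w\,dm\qquad\text{for every fixed }j\ge0.
\end{equation}
In particular, $\delta_n\to0$.

Since $\int u_n\,dm\le1$ and $\int\ln u_n\,dm=-\delta_n$, we have $\int(u_n-1-\ln u_n)\,dm\le\delta_n$. For $u>0$,
$$(\sqrt u-1)^2\le u-1-\ln u,\qquad |\ln u|\le|u-1|+(u-1-\ln u).$$
The first inequality and Cauchy-Schwarz give $\|u_n-1\|_1\le2\sqrt{\delta_n}$. The second then gives (1). As $\nu_n$ has mass one, it also follows that $\nu_n\to m$ in total variation.

By \eqref{rec} and \eqref{elimit}, $c_{n-j}\to0$ for every fixed $j\ge0$. Also by \eqref{rec}, $|B_k(z)|\le|z||B_{k-1}(z)|+|c_k|$ in the disc. So $\limsup|B_n(z)|\le|z|^j$ for all $j$, and $B_n\to0$ in the open disc. Being bounded, $B_n$ tends to $0$ weakly in $L^2(m)$. Since $f_n\to f$ in $L^2(m)$, this proves (2).
\end{proof}

We shall use two standard properties of weakly convergent complex measures of bounded total variation on a compact metric space. The convergence is uniform on compact families of continuous test functions, and products of two such sequences converge weakly to the product of the limits.

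\section{Asymptotic analysis for a smooth factor}\label{sec3}

For $q_n=1$ and a fixed measure, the results of this section are known. See \cite[Section 1.6]{Si} and \cite{DK} for the determinants, and M\'at\'e, Nevai and Totik \cite{MNT} for the polynomials. We give a proof which allows everything to vary with $n$. Define the linear functional
$$\Lambda_n(W)=n\int W\,dm+\pair W{\ln q_n}.$$

\begin{pro}\label{prosmooth}
Let $\mu_n\Rightarrow\mu$, and let $W^{(n)}\to W$ in $C^2(\T)$ be real functions. Then
\begin{equation}\label{smoothD}
\ln\frac{D_n[e^{W^{(n)}}\mu_n]}{D_n[\mu_n]}=\Lambda_n(W^{(n)})+\pair W{\ln w}+\frac12\pair WW+o(1),
\end{equation}
and, uniformly for $z\in\T$,
\begin{equation}\label{smoothP}
\frac{\Phi_n[e^{W^{(n)}}\mu_n](z)}{\Phi_n[\mu_n](z)}\to\exp\int\frac{W(\zeta)-W(z)}{1-z\bar\zeta}\,dm(\zeta).
\end{equation}
\end{pro}

\begin{proof}
We first show that, for every real $f\in C^2$,
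\begin{equation}\label{trace}
\Big|\int f(z)K_n(z,z)q_n\,d\mu_n-\Lambda_n(f)-\pair f{\ln w_n}\Big|\le(3\sqrt{\delta_n}+\delta_n)\|f\|_*.
\end{equation}
In $L^2(q_n\mu_n)$, let $U$ be multiplication by $z$, and let $P$ be the projection onto the polynomials of degree less than $n$. Let $Z$ be the restriction of $PU$ to the range of $P$. It acts as multiplication by $z$ modulo $\Phi_n$, so its eigenvalues are the zeros $z_1,\dots,z_n$ of $\Phi_n$. Expanding $\ln|1-z_j\bar z|^2$, we get for $k\ge1$
$$\tr Z^k=\sum_jz_j^k=\pair{z^k}{\ln|\varphi_n|^{-2}}=\pair{z^k}{\ln q_n+\ln w_n-\ln u_n}.$$
On the range of $P$ we have
$$U^k-Z^k=\sum_{j=0}^{k-1}U^j(U-Z)Z^{k-1-j}.$$
The operator $U-Z$ has norm at most one, and its range is spanned by $\varphi_n$. Moreover,
$$\|PU^j\varphi_n\|^2\le\frac{\|z^j\Phi_n-\Phi_{n+j}\|^2}{e_n}=1-\frac{e_{n+j}}{e_n}\le1-e^{-\delta_n}\le\delta_n.$$
Therefore $|\tr PU^kP-\tr Z^k|\le k\sqrt{\delta_n}$. Now $\tr PU^kP=\int z^kK_n(z,z)q_n\,d\mu_n$, and negative $k$ are obtained by conjugation. Summing over the Fourier series of $f$ and using Lemma \ref{lemsz}(1), we arrive at \eqref{trace}.

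Apply \eqref{trace} to the measures $e^{sW^{(n)}}\mu_n$, $0\le s\le1$, with $f=W^{(n)}$. The corresponding numbers $\delta_n(s)$ tend to $0$ for each $s$, and $\delta_n(s)\le\delta_n(0)+2\|W^{(n)}\|_\infty$ by \eqref{szego}. Thus, by \eqref{d1},
$$\partial_s\ln D_n[e^{sW^{(n)}}\mu_n]-\Lambda_n(W^{(n)})\to\pair W{\ln w+sW}$$
boundedly in $s$. Integration over $[0,1]$ gives \eqref{smoothD}.

Multiplying a measure by a constant does not change $\Phi_n$. So the right-hand side of \eqref{d2} vanishes when $\xi$ is the measure itself. For our family we may therefore write
$$\partial_s\ln\Phi_n(z)=\int\frac{W^{(n)}(\zeta)-W^{(n)}(z)}{1-z\bar\zeta}\big(1-\overline{B_n(z)}B_n(\zeta)\big)\,d\nu_n(\zeta),$$
where $\nu_n$ and $B_n$ depend on $s$. The quotient converges uniformly on $\T^2$ to a continuous function. By Lemma \ref{lemsz}(2), the right-hand side tends to the integral in \eqref{smoothP}, uniformly in $z$ for each $s$, and it is uniformly bounded. Integration in $s$ finishes the proof.
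\end{proof}

\section{Asymptotic analysis for two singular factors}\label{sec4}

Let $E_1,E_2\subset\T$ be compact sets at distance $d>0$. Let $\xi_n$ and $\eta_n$ be real signed measures carried by $E_1$ and $E_2$, respectively, and put
$$\mu_n^{s,\tau}=\mu_n+s\xi_n+\tau\eta_n,\qquad 0\le s,\tau\le1.$$
We assume that at each of the four corners of the square these are Szeg\H{o} measures with $\mu_n^{s,\tau}\Rightarrow\mu^{s,\tau}$. By convexity, the same then holds at every point of the square. Let $w^{s,\tau}$ be the density of the limit, and set
$$V=\ln\frac{w^{1,0}}{w^{0,0}},\qquad W=\ln\frac{w^{0,1}}{w^{0,0}}.$$
These are integrable functions which vanish outside $E_1$ and $E_2$, respectively.

\begin{pro}\label{prorough}
Under these assumptions,
\begin{equation}\label{roughD}
\ln\frac{D_n[\mu_n^{1,1}]\,D_n[\mu_n^{0,0}]}{D_n[\mu_n^{1,0}]\,D_n[\mu_n^{0,1}]}\to\pair VW,
\end{equation}
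and, uniformly for $z\in E_1$,
\begin{equation}\label{roughP}
\frac{\Phi_n[\mu_n^{0,1}](z)}{\Phi_n[\mu_n^{0,0}](z)}\to\exp\int\frac{W(\zeta)}{1-z\bar\zeta}\,dm(\zeta).
\end{equation}
\end{pro}

The left-hand side of \eqref{roughD} is the integral over the square of
$$J_n(s,\tau)=\partial_s\partial_\tau\ln D_n[\mu_n^{s,\tau}].$$
In the interior of the square, the limit of $J_n$ follows from Lemma \ref{lemsz}. Zeros, poles and singular parts of the measures make themselves felt near the boundary, and we deal with the boundary first.

\subsection{Estimates near the boundary of the square}

For the measure $q_n\mu_n^{s,\tau}$, define
$$h_n(s,\tau)=\ln e_n,\qquad A_n(s,\tau)=\int|\varphi_n|^2q_n\,d|\xi_n|,\qquad C_n(s,\tau)=\int|\varphi_n|^2q_n\,d|\eta_n|.$$
For $0<\varepsilon<\frac12$, let $I_\varepsilon=[0,\varepsilon]\cup[1-\varepsilon,1]$.

\begin{lem}\label{lemone}
There is a constant $M$ such that, for all $n,s,\tau$,
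\begin{equation}\label{total}
\int_0^1A_n(s',\tau)\,ds'\le M,\qquad\int_0^1C_n(s,\tau')\,d\tau'\le M.
\end{equation}
Moreover,
\begin{equation}\label{ends}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Big(\int_{I_\varepsilon}A_n(s,0)\,ds+\int_{I_\varepsilon}C_n(0,\tau)\,d\tau\Big)=0.
\end{equation}
\end{lem}

\begin{proof}
By symmetry it is enough to consider $A_n$. By \eqref{szego}, $e_n$ is a minimum of affine functions of $(s,\tau)$, so $h_n$ is concave. By \eqref{elimit}, it converges pointwise to
$$h(s,\tau)=\int\ln w^{s,\tau}dm,$$
which is continuous on the closed square by dominated convergence. The functions $h_n$ are uniformly bounded, say $|h_n|\le H$. Indeed, they are bounded below by their values at the corners, and bounded above because $\mu_n^{s,\tau}\le4\mu_n^{1/2,1/2}$.

Let $\varphi_n$ be the polynomial at $(s,\tau)$, and put $N_i=\int|\varphi_n|^2q_n\,d\mu_n^{i,\tau}$ for $i=0,1$. Then $(1-s)N_0+sN_1=1$, so one of the $N_i$ is at most $1$. By \eqref{d1}, $N_1-N_0=\partial_sh_n$. Since $|\xi_n|\le\mu_n^{0,\tau}+\mu_n^{1,\tau}$, we obtain
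\begin{equation}\label{Abound}
A_n\le N_0+N_1\le2+|\partial_sh_n|.
\end{equation}
A concave function bounded by $H$ has total variation at most $4H$. This proves \eqref{total} with $M=2+4H$.

For $s\le\frac12$, concavity gives $\partial_sh_n\ge-4H$, hence $|\partial_sh_n|\le\partial_sh_n+8H$. So by \eqref{Abound},
$$\limsup_{n\to\infty}\int_0^\varepsilon A_n(s,0)\,ds\le h(\varepsilon,0)-h(0,0)+(2+8H)\varepsilon,$$
which tends to $0$ with $\varepsilon$. The interval $[1-\varepsilon,1]$ is treated by the change $s\mapsto1-s$.
\end{proof}

By \eqref{d3},
\begin{equation}\label{Jbound}
|J_n|\le4d^{-2}A_nC_n.
\end{equation}
Lemma \ref{lemone} controls the two factors in $L^1$ only, which says nothing about their product. The next lemma overcomes this by showing that, up to a bounded factor, $A_n$ depends on $s$ only and $C_n$ on $\tau$ only.

\begin{lem}\label{lemtwo}
With $M'=e^{(1+4/d)M}$, we have
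$$A_n(s,\tau)\le M'A_n(s,0),\qquad C_n(s,\tau)\le M'C_n(0,\tau).$$
Consequently,
\begin{equation}\label{frame}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\iint_{[0,1]^2\setminus[\varepsilon,1-\varepsilon]^2}|J_n|\,ds\,d\tau=0.
\end{equation}
\end{lem}

\begin{proof}
Let $z\in E_1$. By \eqref{d2} and \eqref{d1}, applied in the variable $\tau$,
\begin{equation}\label{gron}
|\partial_\tau\ln\Phi_n(z)|\le\frac2d\,C_n,\qquad|\partial_\tau\ln e_n|\le C_n.
\end{equation}
Hence $\big|\partial_\tau\ln|\varphi_n(z)|^2\big|\le(1+4/d)C_n$. By \eqref{total}, the value of $|\varphi_n(z)|^2$ at $(s,\tau)$ is at most $M'$ times its value at $(s,0)$. This holds at every point of $E_1$, so we may integrate against $q_n|\xi_n|$. This gives the bound for $A_n$, and the bound for $C_n$ is symmetric.

From \eqref{Jbound} and \eqref{total} we now get
$$\int_{I_\varepsilon}\int_0^1|J_n|\,d\tau\,ds\le\frac{4MM'}{d^2}\int_{I_\varepsilon}A_n(s,0)\,ds,$$
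and the same estimate holds with the two variables exchanged. So \eqref{frame} follows from \eqref{ends}.
\end{proof}

\subsection{Proof of Proposition \ref{prorough}}

Let $\varepsilon\le s\le1-\varepsilon$. Then $|\xi_n|\le\mu_n^{0,\tau}+\mu_n^{1,\tau}\le\varepsilon^{-1}\mu_n^{s,\tau}$. Hence $\xi_n=f_n\mu_n^{s,\tau}$, where $f_n$ is real, vanishes outside $E_1$ and satisfies $|f_n|\le\varepsilon^{-1}$. Almost everywhere with respect to $m$ we have $f_n=(w_n^{1,\tau}-w_n^{0,\tau})/w_n^{s,\tau}$. Since $w^{s,\tau}=w^{s,0}$ on $E_1$, it follows that
$$f_n\to f^s:=\partial_s\ln w^{s,0}\qquad\text{in $m$-measure}.$$
Likewise, for $\varepsilon\le\tau\le1-\varepsilon$, we have $\eta_n=g_n\mu_n^{s,\tau}$ with $|g_n|\le\varepsilon^{-1}$ and $g_n\to g^\tau:=\partial_\tau\ln w^{0,\tau}$. At each point of $\T$, the sign of $f^s$ does not depend on $s$. Thus
\begin{equation}\label{primitive}
\int_0^1f^s\,ds=V,\qquad\int_0^1|f^s|\,ds=|V|,
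\end{equation}
and similarly for $g^\tau$ and $W$.

On $[\varepsilon,1-\varepsilon]^2$, the identity \eqref{d3} becomes
$$J_n=-\int_{E_2}\int_{E_1}\frac{2-2\operatorname{Re}\big(\overline{B_n(z)}B_n(\zeta)\big)}{|z-\zeta|^2}\,f_n(z)g_n(\zeta)\,d\nu_n(z)\,d\nu_n(\zeta).$$
In particular $|J_n|\le4(d\varepsilon)^{-2}$. The function $|z-\zeta|^{-2}$ is continuous on $E_1\times E_2$. By Lemma \ref{lemsz}(2), the term containing $B_n$ tends to zero, and
$$J_n(s,\tau)\to J(s,\tau):=-2\iint\frac{f^s(z)g^\tau(\zeta)}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).$$
By \eqref{primitive} and \eqref{disjoint}, $J$ is integrable on $[0,1]^2$, with integral $\pair VW$. Bounded convergence on $[\varepsilon,1-\varepsilon]^2$, together with \eqref{frame}, proves \eqref{roughD}.

For \eqref{roughP}, take $s=0$. For $\varepsilon\le\tau\le1-\varepsilon$, \eqref{d2} and Lemma \ref{lemsz}(2) give
$$\partial_\tau\ln\Phi_n(z)=\int_{E_2}\frac{1-\overline{B_n(z)}B_n(\zeta)}{1-z\bar\zeta}\,g_n(\zeta)\,d\nu_n(\zeta)\to\int\frac{g^\tau(\zeta)}{1-z\bar\zeta}\,dm(\zeta).$$
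The convergence is uniform in $z\in E_1$, and the left-hand side is bounded by $2(d\varepsilon)^{-1}$. By \eqref{gron} and \eqref{ends}, the contribution of $\tau\in I_\varepsilon$ is uniformly small. Integrating in $\tau$, we obtain \eqref{roughP}. \hfill$\square$

\section{Proof of main theorems}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}

Put $\widehat D_n[\mu]=D_n[\mu]/D_n[m]$ and $\widehat\Phi_n[\mu]=\Phi_n[\mu]/\Phi_n[m]$. We prove the following more general statement.

\begin{pro}\label{progen}
Let $q_n$ be admissible, and let $S_1,\dots,S_p\subset\T$ be disjoint compact sets. Suppose that $\mu_{j,n}\Rightarrow\mu_j$, that $S(\mu_{j,n})\subset S_j$, and that $\ln w_{j,n}\to\ln w_j$ in $C^2$ on compact subsets of $\T\setminus S_j$. Then
$$\ln\widehat D_n\Big[\prod_j\mu_{j,n}\Big]=\sum_j\ln\widehat D_n[\mu_{j,n}]+\sum_{j<k}\pair{\ln w_j}{\ln w_k}+o(1),$$
and $\widehat\Phi_n[\prod_j\mu_{j,n}]\big/\prod_j\widehat\Phi_n[\mu_{j,n}]\to1$ uniformly on $\T$.
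\end{pro}

\begin{proof}
The product of two of the sequences satisfies the same hypotheses, relative to the union of the two sets. By induction we may therefore assume that $p=2$.

Choose smooth real functions $\psi_1,\psi_2$ with disjoint supports $E_1,E_2$, such that $\psi_j=1$ near $S_j$. Put
$$U_{j,n}=(1-\psi_j)\ln w_{j,n},\qquad\mu'_{j,n}=e^{-U_{j,n}}\mu_{j,n},\qquad R_j=\psi_j\ln w_j.$$
Then $U_{j,n}$ converges in $C^2(\T)$ to $U_j=\ln w_j-R_j$. The measure $\mu'_{j,n}-m$ is carried by $E_j$, so $\mu'_{1,n}\mu'_{2,n}=\mu'_{1,n}+\mu'_{2,n}-m$. By \eqref{roughD}, with $\mu_n=m$,
$$\ln\widehat D_n[\mu'_{1,n}\mu'_{2,n}]=\ln\widehat D_n[\mu'_{1,n}]+\ln\widehat D_n[\mu'_{2,n}]+\pair{R_1}{R_2}+o(1).$$
Now use \eqref{smoothD} to multiply these three measures by $e^{U_{1,n}+U_{2,n}}$, $e^{U_{1,n}}$ and $e^{U_{2,n}}$, respectively. The terms with $\Lambda_n$ cancel by linearity, and the constant becomes
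$$\pair{R_1}{R_2}+\pair{U_1}{R_2}+\pair{R_1}{U_2}+\pair{U_1}{U_2}=\pair{\ln w_1}{\ln w_2}.$$
This proves the first assertion.

Let $E$ be a compact set disjoint from $E_2$. We pass from $\mu_{1,n}$ to $\mu_{1,n}\mu'_{2,n}$ by a change carried by $E_2$, and then to $\mu_{1,n}\mu_{2,n}$ by the factor $e^{U_{2,n}}$. Apply \eqref{roughP}, with $\xi_n=0$ and $E$ in place of $E_1$, and then \eqref{smoothP}. We find that $\Phi_n[\mu_{1,n}\mu_{2,n}]/\Phi_n[\mu_{1,n}]$ converges uniformly on $E$ to a continuous zero-free function which depends only on $R_2$ and $U_2$. The same argument, with $m$ in place of $\mu_{1,n}$, shows that $\Phi_n[\mu_{2,n}]/\Phi_n[m]$ has the same limit. So the second assertion holds on $E$. By symmetry it also holds on compact sets disjoint from $E_1$, and two such sets cover $\T$.
\end{proof}

Take $q_n=1$ and constant sequences of measures. Then $D_n[m]=1$, and \eqref{main} follows. On $\T$ we have $\Phi_n^*=\overline{\widehat\Phi_n}$, so \eqref{mainpoly} holds on $\T$. The reversed polynomials have no zeros in the closed disc, so the maximum principle extends \eqref{mainpoly} to $|z|\le1$. \hfill$\square$

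\subsection{Proof of Theorem \ref{thm2}}

Since $S(\mu)\neq\T$, there is an open arc $I$ on which $w\ge c>0$. Choose $z_0$ so close to the midpoint of $I$ that the Poisson kernel $\mathcal P(z)=(1-|z_0|^2)/|z-z_0|^2$ is at most $\frac12$ outside $I$.

The Gram determinant of $1,(z-z_0),(z-z_0)z,\dots,(z-z_0)z^{n-1}$ in $L^2(\mu)$ equals $D_{n+1}(\mu)$. The squared distance from $1$ to the span of the other vectors is $1/K_{n+1}(z_0,z_0)$. Hence, by \eqref{CD},
\begin{equation}\label{christ}
\frac{D_n(g\mu)}{D_n(\mu)}=e_nK_{n+1}(z_0,z_0)=\frac{|\Phi_n^*(z_0)|^2-|z_0\Phi_n(z_0)|^2}{1-|z_0|^2}\le\frac{|\Phi_n^*(z_0)|^2}{1-|z_0|^2}.
\end{equation}

Let $L_n=\ln|\varphi_n|^2$, with positive and negative parts $L_n^\pm$. We have $\int L_n\,dm=-\ln e_n$. Moreover,
$$\int L_n^-\,dm\le\int|\varphi_n|^{-2}dm=\mu(\T),\qquad\int_IL_n^+\,dm\le\int_I|\varphi_n|^2dm\le\frac1c.$$
The function $\ln|\Phi_n^*|^2$ is harmonic on the closed disc, so
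$$\ln|\Phi_n^*(z_0)|^2=\int\mathcal PL_n\,dm+\ln e_n\le\frac{\|\mathcal P\|_\infty}{c}+\frac12\big(\mu(\T)-\ln e_n\big)+\ln e_n.$$
Thus the ratio \eqref{christ} is $\mathcal O(\sqrt{e_n})$. Since $\mu$ is not a Szeg\H{o} measure, $e_n\to0$ by \eqref{szego}. Finally, $D_n(g)\ge1$, again by \eqref{szego}, because $\int\ln g\,dm=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm3}}

We approximate $F_t$ by Toeplitz determinants through a M\"obius change of variable, in the spirit of \cite{BO,BW}. For $n>t$ and $x\in\R$, put
$$z=\frac{1+ix}{1-ix},\qquad\zeta=\frac{n+itx}{n-itx}=\frac{z+\lambda}{1+\lambda z},\qquad\lambda=\frac{n-t}{n+t}.$$
We have $|d\zeta/dz|=(1-\lambda^2)|1+\lambda z|^{-2}$. Change variables from $\zeta$ to $z$ in Heine's formula
$$D_n(f)=\frac1{n!}\int_{\T^n}\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_jf(\zeta_j)\,dm(\zeta_j).$$
Up to a constant independent of $f$, this replaces $f(\zeta)$ by $f(\zeta(z))|1+\lambda z|^{-2n}$. Note also that $1-\zeta=(1-\lambda)(1-z)/(1+\lambda z)$.

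Let $a=\alpha+\beta$. Fix an integer $\kappa\ge\max(\alpha,0)$, and define
$$q_n(z)=|1+\lambda z|^{-2(n+\kappa)},\qquad \Omega_{a,\lambda}(z)=\big|(1-z)^a(1+\lambda z)^{\kappa-a}\big|^2.$$
By Lemma \ref{lemapp} in the Appendix, for fixed $t$ and $v\in\mathcal V$,
\begin{equation}\label{approx}
F_t(v;\alpha,\beta)=\lim_{n\to\infty}\frac{D_n[e^V\Omega_{a,\lambda}]}{D_n[\Omega_{a,\lambda}]},\qquad
F_t(v;0,0)=\lim_{n\to\infty}\frac{D_n[e^V\Omega_{0,\lambda}]}{D_n[\Omega_{0,\lambda}]}.
\end{equation}

It suffices to prove \eqref{mainF} along an arbitrary sequence $t_i\to\infty$. Choose increasing integers $n_i$ with $n_i/t_i\to\infty$, so large that \eqref{approx} gives each of the finitely many logarithms in \eqref{mainF} to within $1/i$. Along this sequence, $\lambda\to1$ and $n(1-\lambda)\ge t\to\infty$.

\medskip\noindent\emph{The sequence $q_n$ is admissible.} Clearly $\int\ln q_n\,dm=0$. Let $N=n+\kappa$. For $0\le k<N$,
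$$\int(z+\lambda)^N\bar z^kq_n\,dm=\int\frac{z^{N-k}}{(1+\lambda z)^N}\,dm=0.$$
So for the measure $q_nm$ we have $\Phi_N^*=(1+\lambda z)^N$ and $B_N=\zeta(z)^N$. In the disc,
$$|B_N(z)|\le\Big(\frac{|z|+\lambda}{1+\lambda|z|}\Big)^N\le e^{-n(1-\lambda)(1-|z|)/2}\to0.$$
Suppose that $B_k\to0$ locally uniformly, where $k=N-j$ with $j$ fixed. Then $c_k\to0$. By \eqref{rec}, $\Phi^*_{k-1}/\Phi^*_k\to1$ uniformly on $\T$, and $zB_{k-1}=(B_k-c_k)/(1-\bar c_kB_k)$ tends to $0$ locally uniformly. Hence so does $B_{k-1}$. Induction on $j$ gives \eqref{adm}.

\medskip\noindent\emph{Application of Proposition \ref{progen}.} Since $\kappa\ge\alpha$, we have $\Omega_{a,\lambda}\le C\omega_a$. As $\lambda\to1$, $\ln\Omega_{a,\lambda}\to\ln\Omega_{a,1}$ in $L^1$, and in $C^2$ away from $\pm1$. The function $e^{V_0}$ is bounded. So the measures
$$e^{V_0}\Omega_{a,\lambda},\quad e^{V_1},\ \dots,\ e^{V_p}$$
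satisfy the hypotheses of Proposition \ref{progen}. The compact sets are the images of $S(v_0)\cup\{0,\infty\},S(v_1),\dots,S(v_p)$, which are disjoint. We obtain
$$\ln\frac{F_t(\sum_jv_j;\alpha,\beta)}{F_t(v_0;\alpha,\beta)}=\sum_{j=1}^p\Big(\ln\widehat D_n[e^{V_j}]+\pair{\ln\Omega_{a,1}}{V_j}\Big)+\sum_{0\le j<k\le p}\pair{v_j}{v_k}+o(1).$$
The same proposition, applied to the two measures $\Omega_{0,\lambda}$ and $e^{V_j}$, gives
$$\ln F_t(v_j;0,0)=\ln\widehat D_n[e^{V_j}]+\pair{\ln\Omega_{0,1}}{V_j}+o(1),\qquad 1\le j\le p.$$

It remains to compute the pairing of $V_j$ with
$$\ln\frac{\Omega_{a,1}}{\Omega_{0,1}}=a\,l+\bar a\,\bar l,\qquad l(z)=\ln\frac{1-z}{1+z}=-2\sum_{k\ge1,\ k\text{ odd}}\frac{z^k}k.$$
By \eqref{pairing},
$$\pair l{V_j}=-\frac12\lim_{\rho\uparrow1}\int V_j(z)\Big(\frac{1+\rho z}{1-\rho z}-\frac{1-\rho z}{1+\rho z}\Big)dm(z).$$
The function $V_j$ is $C^2$ near $1$ and vanishes near $-1$. On the circle, $\frac{1-z}{1+z}=-ix$ and $dm=\frac{dx}{\pi(1+x^2)}$. The boundary values of the Poisson integral and of its conjugate therefore give
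$$\pair l{V_j}=-\frac{v_j(0)}2+\frac1{2\pi i}\,\pv\int\frac{v_j(x)}x\,dx.$$
Since $V_j$ is real and $\bar a=\alpha-\beta$, we conclude that
$$\pair{a\,l+\bar a\,\bar l}{V_j}=-\alpha v_j(0)+\frac\beta{\pi i}\,\pv\int\frac{v_j(x)}x\,dx.$$
This proves \eqref{mainF}. \hfill$\square$

\appendix
\section{The confluent hypergeometric scaling limit}

The following limit is known; see \cite{BO} and \cite[Section 2]{DKV}. We include a proof because we need it for merely measurable $v$. Let $\zeta_n(X)=(n+iX)/(n-iX)$.

\begin{lem}\label{lemapp}
Fix $t>0$ and $v\in\mathcal V$, and define $f_n$ on $\T$ by $f_n(\zeta_n(X))=e^{v(X/t)}$. Then $D_n(f_n\omega_a)/D_n(\omega_a)\to F_t(v;\alpha,\beta)$ as $n\to\infty$.
\end{lem}

\begin{proof}
We use the classical integral
$$\int(1-z)^{a+j}(1-\bar z)^{\bar a+k}dm=\frac{\Gamma(1+2\alpha+j+k)}{\Gamma(1+a+j)\Gamma(1+\bar a+k)}.$$
The sum $\sum_j(-1)^j\binom nj(1+2\alpha+j)_k$ vanishes for $k<n$ and equals $(-1)^nn!$ for $k=n$. It follows that, for the weight $\omega_a$,
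$$\Phi_n(z)=\frac{(1+2\alpha)_n}{(1+a)_n}\,{}_2F_1(-n,1+a;1+2\alpha;1-z),\qquad e_n=\frac{n!\,\Gamma(n+1+2\alpha)}{|\Gamma(n+1+a)|^2}\to1.$$
The modulus of the prefactor is asymptotic to $n^\alpha|\Gamma(1+a)|/\Gamma(1+2\alpha)$. At $z=\zeta_n(X)$, the hypergeometric polynomial tends to $\phi(1+a,1+2\alpha,2iX)$ and $z^n\to e^{2iX}$. Both limits are locally uniform for complex $X$, so divided differences converge too. Uniformly for bounded real $X,Y$, we also have
$$\frac{n\big(1-\zeta_n(X)/\zeta_n(Y)\big)}{X-Y}\to-2i,\qquad\frac{n^{2\alpha}\omega_a(\zeta_n(X))}{|2X|^{2\alpha}\chi_\beta(X)}\to1,\qquad n\frac{dm}{dX}\to\frac1\pi.$$
Let $\widetilde K_n(X,Y)$ be the kernel $\sqrt{\omega_a}\,K_n\sqrt{\omega_a}$, written symmetrically with respect to $dX$. By \eqref{CD}, it tends to $e^{i(X-Y)}K^{(\alpha,\beta)}(X,Y)$, and it is bounded by $C|XY|^\alpha$ on bounded sets.

The ratio of Toeplitz determinants equals $\det(I-\sigma\widetilde K_n)$, where $\sigma$ is bounded and has compact support. Since $|X|^{2\alpha}$ is locally integrable, Hadamard's inequality justifies passing to the limit in the Fredholm series. The factor $e^{i(X-Y)}$ cancels in each term.
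\end{proof}

\end{document}
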